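# OPTIMAL ERROR EXPONENTS FOR CHANGE-POINT ESTIMATION UNDER ADAPTIVE SAMPLING

Claude

*Autonomous unpublished manuscript*

A regression function is continuous except for one jump, and $n$ responses may be taken at adaptively chosen covariate values. We determine how accurately the jump can be located. In a nonparametric model with Gaussian errors of unknown, varying variance, the optimal rate of convergence is $e^{-nC+o(n)}$. Here $C$ is the capacity of a binary Gaussian channel with the signal-to-noise ratio of the jump. We also find the exact exponent of the minimax probability of an error larger than $e^{-nR}$. This is done for all $R$ near $C$ and, in sufficiently rich classes with a given signal-to-noise ratio, for all $R$ outside a short initial interval. For a step function with unknown levels and jump $\Delta$, the optimal exponent at any subexponential precision $\delta$ is $\Delta^2/(32\sigma^2)$. It is approached under sub-Gaussian errors by a procedure that knows none of the parameters and uses $O(\log(1/\delta))$ stages. This order of stages is necessary.

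*Key words and phrases.* Adaptive sampling, change-point estimation, error exponent, multistage procedure, noisy binary search.

**1. Introduction.** With a design fixed in advance, a jump in a regression function can be located to within order $n^{-1}$. Much more is possible if the design reacts to the data. Lan, Banerjee and Michailidis (2009) showed that $P$ stages of "zooming in" give the rate $n^{-(P-1+\gamma)}$, $\gamma<1$, in parametric models, and left the nonparametric case for future work. Hall and Molchanov (2003) studied sequential refinement with reassessment of earlier decisions. For a step function with unknown levels, Lazzaro and Pike-Burke (2025) proved that the probability of missing the jump by more than $\delta$ can be made at most
$$\exp\{-n\Delta^2/(600\sigma^2)+13\log(1/2\delta)\}.$$
Their lower bound has $2$ in place of $600$. Graf and Thuot (2026) consider several jumps when the sample size is not fixed.

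Consider, for example, the search for the loading at which the delay in a queueing system suddenly deteriorates. Each response is an expensive simulation, and the number of runs is fixed. The delay curve, the noise level and the direction of the jump are unknown. The experimenter wants to know what precision and what confidence the budget can buy.

The goal of this paper is to answer that question with exact exponents. We obtain:

- (i) the optimal rate of convergence in a nonparametric, heteroscedastic model;
- (ii) the optimal trade-off between precision and confidence in that model, over the ranges given in Theorem 2;
- (iii) the optimal exponent, and the number of stages it requires, for a step function with unknown levels.

Our setting should be distinguished from noisy binary search, where one knows the response laws on the two sides of the jump, or a threshold separating them. See Horstein (1963), Burnashev and Zigangirov (1974), Castro and Nowak (2008), Waeber, Frazier and Henderson (2013) and Gretta and Price (2024). That problem is a restricted form of channel coding with feedback; for recent work on the coding problem see arXiv:2612.28071. In our setting, flat responses near the current estimate do not tell the experimenter on which side the jump lies, because the local level is unknown.

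We borrow several ideas from this literature:

- splitting a power of the likelihood in half [Zigangirov (1970)];
- dividing observations between the two ends of a median cell [Burnashev and Zigangirov (1974)];
- the two-phase form of the straight-line bound [Shannon, Gallager and Berlekamp (1967)].

Section 2 describes the model and the constants that govern it. Section 3 presents the sequential procedure and proves (i) and (ii). Section 4 treats multistage procedures and proves (iii). Section 5 lists what remains open. Technical proofs are in the Appendix.

**2. The problem.** A *procedure* chooses $X_t\in[0,1]$, $t\le n$, from the earlier data and an independent randomization, and then reports an estimate $\hat d$. The responses satisfy
$$\tau(X_t)Y_t=f(X_t)+a\,1(X_t>d)+Z_t,\tag{1}$$
where the $Z_t$ are i.i.d. standard normal and $d\in[0,1)$. Thus $1/\tau$ is the standard deviation function, the regression function has one jump, and $|a|$ is its signal-to-noise ratio (SNR).

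Fix $0<\kappa\le\bar\kappa\le B$ with $B\ge1$, and a nondecreasing function $\omega\ge0$ with $\omega(0+)=0$. The class $\mathcal P$ consists of all $\theta=(d,\nu)$, $\nu=(f,\tau,a)$, such that
$$|f|\le B,\qquad 1/B\le\tau\le B,\qquad \kappa\le|a|\le\bar\kappa,$$
and $f$ and $\tau$ have modulus of continuity $\omega$. For each sign of $a$, the set of permitted $\nu$ is convex and is compact in the supremum norm. We study
$$r_n(\delta)=\inf_{\text{procedures}}\ \sup_{\theta\in\mathcal P}P_\theta(|\hat d-d|>\delta).$$

Let $\phi$ be the standard normal density. For $z=(v,\tau)$ in $\mathcal Z=[-2B,2B]\times[1/B,B]$, put $\phi_z(y)=\tau\phi(\tau y-v)$. The response at $x$ has density $\phi_{z(\theta,x)}$, where $z(\theta,x)=(f(x)+a1(x>d),\tau(x))$.

*The cost of zooming in.* Throughout, $\eta=1/(1+\rho)$. For $\rho\ge0$ let
$$E_0(\rho)=-\log\int\{\tfrac12\phi(y-\kappa/2)^\eta+\tfrac12\phi(y+\kappa/2)^\eta\}^{1+\rho}\,dy .$$
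This is Gallager's function [Gallager (1968), Section 5.6]. It is smooth, bounded and increasing, and $E_0'$ decreases strictly from $C=E_0'(0)$ to $0$. The constant $C$ is the mutual information between a random sign $S$ and $S\kappa/2+Z$. Since the normal law uniquely maximizes entropy for a given variance,
$$C<\tfrac12\log(1+\kappa^2/4).\tag{2}$$
The sphere-packing exponent is $E_{\rm sp}(R)=\sup_{\rho\ge0}\{E_0(\rho)-\rho R\}$. The following bound is a version of Dobrushin (1962).

PROPOSITION 1. *Suppose that $\nu$ is known, $|a|=\kappa$, and $d$ is uniform on an interval of length at least $\delta e^{nr}$. If $0<r\le C$, then $P(|\hat d-d|>\delta)\ge\exp\{-nE_{\rm sp}(r)-o(n)\}$. If $r>C$, this probability tends to one. Both statements are uniform in the procedure, the interval and $\delta$.*

*The cost of finding the jump.* For a finitely supported distribution $\pi$ on $\mathcal P$, put
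$$\Gamma(\pi,x)=-\log\int\prod_\theta\phi_{z(\theta,x)}(y)^{\pi(\theta)}\,dy .$$
Writing $(v,\tau)=z(\theta,x)$ and taking expectations under $\pi$, we have
$$\Gamma(\pi,x)=\tfrac12\log E\tau^2-E\log\tau+\tfrac12\{Ev^2-(E\tau v)^2/E\tau^2\}.\tag{3}$$
Hence $\Gamma$ is Lipschitz in the values $z(\theta,x)$, uniformly in $\pi$. In the spirit of Chernoff (1959), define
$$V=\inf_\pi\ \sup_{x\in[0,1]}\Gamma(\pi,x),$$
where the infimum is over those $\pi$ that give mass at most $1/2$ to each value of $d$.

PROPOSITION 2. *We have $V>0$. If $\omega(u)=Hu$ with $H\ge2\kappa$, then $V\le\kappa^2/(8\lfloor H/\kappa\rfloor)$.*

**3. The sequential procedure.** Fix $\rho>0$ and a tolerance $\epsilon\in(0,1)$. Steps 1–3 use nominal design points $x_t$, and Step 4 converts them into actual ones. Divide the $n$ observations into at most $m$ *epochs* of length at most $m=\lceil\sqrt n\,\rceil$.

*Step 1: a working likelihood.* Let $\bar\phi=\sup_{z\in\mathcal Z}\phi_z$, and choose $b$ with $\int_{|y|>b}\bar\phi\le\epsilon$. Put $\tilde\phi_z(y)=\phi_z(y)$ for $|y|\le b$, and $\tilde\phi_z(y)=\bar\phi(y)$ otherwise. Then $\tilde\phi_z\ge\phi_z$. The function $z\mapsto\log\tilde\phi_z(y)$ is concave and Lipschitz, uniformly in $y$. Let $\Lambda\ge1$ bound its oscillation on $\mathcal Z$.

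For each sign $s$ of $a$, take a finite net of values of $\nu$ that approximates $\log\tilde\phi_{z(d,\nu,x)}$ uniformly to within $\epsilon$. For each $(d,s)$, predict $\nu$ at the start of every epoch by the exponentially weighted average of the net. The loss is the negative log-likelihood of the past epochs, computed with $\tilde\phi$. Let $L_t(d,s)$ be the product of the first $t$ factors $\tilde\phi_{z(d,\hat\nu,x_i)}(Y_i)$, where $\hat\nu$ is the prediction in force at time $i$.

For $m$ rounds of convex losses with range $\Lambda m$, suitably tuned exponential weights on $N$ points have regret at most $\Lambda m\sqrt{(m/2)\log N}$ [Cesa-Bianchi and Lugosi (2006), Theorem 2.2]. Thus, for all data, all $d$ and all $\nu$ of sign $s$,
$$\prod_{t\le n}\tilde\phi_{z(d,\nu,x_t)}(Y_t)\le e^{\epsilon n+O(n^{3/4})}L_n(d,s).\tag{4}$$

*Step 2: scores and weights.* At the start of each epoch, cut $[0,1)$ at all earlier design points and at the multiples of $1/N_0$, for a large constant $N_0\ge2$. This gives at most $n+N_0$ *pieces*, closed on the left and open on the right. The predictions and $L_t(\cdot,s)$ are then constant on each piece.

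A piece is *short* if its length is at most $\delta$, and *long* otherwise. A *component* is a pair $k=(I,s)$ of a piece and a sign. During the epoch its score is
$$W_k=\begin{cases}\delta^{-\rho}\big(\int_IL_t(u,s)^\eta\,du\big)^{1+\rho},&I\text{ long},\\[2pt] e^{-\Lambda m}\int_IL_t(u,s)\,du,&I\text{ short}.\end{cases}$$
An ordered pair $(k,l)$, possibly with $k=l$, is *admissible* unless both components belong to the same short piece. With $\gamma=\epsilon/\Lambda^2$ and sums over admissible pairs, put
$$\Psi=\Big\{\sum_{(k,l)}(W_kW_l)^{\gamma/2}\Big\}^{1/\gamma},\qquad w_{kl}=\frac{(W_kW_l)^{\gamma/2}}{\Psi^\gamma},\qquad \pi_k=\sum_lw_{kl}.$$
Because $w$ is symmetric, each short piece has total $\pi$-weight at most $1/2$. We identify $\pi$ with a distribution on $\mathcal P$, representing a component by the left endpoint of its piece and its current prediction.

*Step 3: the next design point.* Suppose that some component $(I,s)$ has weight larger than $\eta$, where $\eta>1/2$. Then $I$ is long, and we sample at the median of the measure $L_t(u,s)^\eta\,du$ on $I$. Otherwise we sample at an endpoint $x$ of a piece that maximizes $\Gamma(\pi,x)$.

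*Step 4: estimate and random shift.* At the end, let $\hat I$ be the short piece containing the short component of largest score, and let $\tilde d$ be its midpoint. If no piece is short, take $\hat I$ empty and $\tilde d$ arbitrary.

The whole scheme is run through a shift $U$ drawn uniformly from $[0,1/n]$. The actual design point $X_t$ is $(1+1/n)x_t-U$, truncated to $[0,1]$. The estimate is $\hat d=(1+1/n)\tilde d-U$.

THEOREM 1. *There is $\rho_0\in(0,1/3]$, depending only on $\kappa$ and $B$, with the following property. If $0<\rho\le\rho_0$ and $E_0(\rho)\le V$, then, uniformly in $\delta\in(0,1)$,*
$$r_n(\delta)\le\delta^{-\rho}\exp\{-nE_0(\rho)+o(n)\}.$$

THEOREM 2. (i) *The risk $r_n(e^{-nR})$ tends to zero exponentially if $R<C$, and tends to one if $R>C$. There is $R_0<C$ such that*
$$\lim_{n\to\infty}-\tfrac1n\log r_n(e^{-nR})=E_{\rm sp}(R),\qquad R_0\le R<C .$$

(ii) *Suppose that $\bar\kappa=\kappa$ and $V\le E_0(\rho_0)$. Define $\rho_*$ by $E_0(\rho_*)=V$, and put $R_*=E_0'(\rho_*)$ and $c=\{1-E_0'(1)/E_0'(1/3)\}^{-1}$. Then, for $cV<R<C$,*
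$$\lim_{n\to\infty}-\tfrac1n\log r_n(e^{-nR})=\begin{cases}V-\rho_*R,&R\le R_*,\\ E_{\rm sp}(R),&R\ge R_*.\end{cases}$$

REMARK. At SNR $2$, $C$ is about $0.34$, so each further decimal digit of $d$ costs about seven observations asymptotically. By part (i), ignorance of the regression and variance functions changes neither this figure nor the error exponent near $C$.

REMARK. The constants $\rho_0$ and $c$ do not depend on $\omega$. By Proposition 2, part (ii) therefore applies to every Lipschitz class with a large enough constant $H$, and the excluded interval $[0,cV]$ has length $O(1/H)$. Below $R_*$, the least favorable noise first hides the jump for a fraction $1-R/R_*$ of the budget and then slows the zoom.

3.1. *Proof of Theorem 1.* We need one lemma for each alternative in Step 3. Both are proved in the Appendix.

LEMMA 3.1. *There are $\omega_0,\rho_0>0$, depending only on $\kappa$ and $B$, such that the following holds for $\rho\le\rho_0$. Let $x_0<x_1$ with $\omega(x_1-x_0)\le\omega_0$. Suppose that the parameters with $d\in[x_0,x_1)$ and a given sign of $a$ have total $\pi$-mass in $[1-\eta,\eta]$. Then $\max_i\Gamma(\pi,x_i)\ge E_0(\rho)$.*

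LEMMA 3.2. *Consider the functions $h=(1-t)\phi_{(v_0,\tau)}^\eta+t\phi_{(v_1,\tau)}^\eta$, where $t\in[0,1]$, both parameters lie in $\mathcal Z$, and $|v_1-v_0|\ge\kappa$. There is $\rho_0>0$, depending only on $\kappa$ and $B$, such that for $\rho\le\rho_0$,*
$$\int h\,(h')^\rho\le e^{-E_0(\rho)}$$
*whenever $h$ and $h'$ are of this form and $h$ has $t=1/2$.*

Take $\rho_0\le1/3$ small enough for both lemmas, so that $\eta\ge3/4$. Take $N_0$ so large that $\omega(1/N_0)\le\omega_0$, and that changing the values $z(\theta,x)$ by $\omega(1/N_0)$ in each coordinate changes (3) by at most $\epsilon$.

*One observation.* Step 3 never samples in the interior of a short piece. Hence a response $y$ with $|y|\le b$ multiplies $W_k$ by $g_k(y)=h_k(y)^{1+\rho}$, where $h_k$ has the form in Lemma 3.2. Its coefficient $t$ is the proportion of $\int_IL^\eta$ lying to the left of the design point. We claim that
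$$\int\prod_kg_k^{\pi_k}\,dy\le e^{-E_0(\rho)+2\epsilon}.\tag{5}$$
At an endpoint of a piece, the left side equals $e^{-\Gamma(\pi,x)}$. There are three cases.

(a) *Every piece has weight at most $1/2$.* By the definition of $V$, some $x$ has $\Gamma(\pi,x)\ge V-\epsilon$. If $x$ is interior to a piece, move it to the right endpoint of that piece. No indicator $1(x>d)$ changes on the support of $\pi$, so $\Gamma$ falls by at most $\epsilon$. Since $V\ge E_0(\rho)$, (5) follows.

(b) *Some piece has weight above $1/2$, but no component has weight above $\eta$.* One of the two components of this piece has weight in $(1/4,\eta]\subset[1-\eta,\eta]$. Apply Lemma 3.1 to the endpoints of the piece.

(c) *Some component has $\pi_k>\eta$.* Then $h_k$ has $t=1/2$, and
$$\prod_lg_l^{\pi_l}=(h_kh_k^\rho)^{1-(1-\pi_k)/(1-\eta)}\prod_{l\ne k}(h_kh_l^\rho)^{\pi_l/(1-\eta)}.$$
The outer exponents are nonnegative and sum to one. Hölder's inequality and Lemma 3.2 give (5).

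For $|y|\le b$, the numbers $\log g_k(y)$ lie in an interval of length $\Lambda$. By Hoeffding's lemma, $\Psi$ is multiplied by
$$\Big\{\sum w_{kl}(g_kg_l)^{\gamma/2}\Big\}^{1/\gamma}\le e^{\epsilon/8}\prod_kg_k^{\pi_k}.$$
For $|y|>b$ it is multiplied by $\bar\phi(y)$. The integral of the multiplier over $y$ is therefore at most $e^{-E_0(\rho)+O(\epsilon)}$.

*Changing epochs.* Within an epoch, the largest and smallest values of $L_t(\cdot,s)$ on a piece differ by a factor of at most $e^{\Lambda m}$. For a long piece $I$, this gives
$$W_{(I,s)}\ge|I|\inf_IL_t\ge e^{-\Lambda m}\int_IL_t .\tag{6}$$
So when the pieces are cut anew, no new component has a larger score than its parent. This follows from (6) when a long piece produces a short one, and is immediate otherwise.

The parents of an admissible pair form an admissible pair. Recutting therefore multiplies $\Psi$ by at most $\{2(n+N_0)\}^{2/\gamma}$. Initially $\Psi$ is at most this factor times $\delta^{-\rho}$. There are at most $m$ epochs, so integrating out $y_n,\dots,y_1$ in turn yields
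$$\int\Psi_n\,dy_1\cdots dy_n\le\delta^{-\rho}\exp\{-nE_0(\rho)+O(\epsilon)n+o(n)\},\tag{7}$$
where $\Psi_n$ is the final value.

*The error probability.* Every component $l=(I,s)$ with $I\ne\hat I$ has $W_l\le\Psi_n$. If $I$ is long, use the pair $(l,l)$. If $I$ is short, pair $l$ with the short component of largest score. With (6), this gives
$$\int_{[0,1)\setminus\hat I}L_n(u,s)\,du\le(n+N_0)e^{\Lambda m}\Psi_n .\tag{8}$$

Let $d'=(d+U)/(1+1/n)$. Its density is at most $n+1$. Moreover, $X_t>d$ exactly when $x_t>d'$, and $|X_t-x_t|\le1/n$. By (4), for large $n$ the conditional density of the responses given $U$ is at most $e^{3\epsilon n}L_n(d',s)$, where $s$ is the true sign. If $d'\in\hat I$, then $|\hat d-d|\le\delta$. Hence
$$P_\theta(|\hat d-d|>\delta)\le(n+1)e^{3\epsilon n}\int\!\!\int_{[0,1)\setminus\hat I}L_n(u,s)\,du\,dy .$$
Combine this with (7) and (8), and let $\epsilon\to0$. □

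3.2. *Proof of Theorem 2.* Part (i) follows from Theorem 1 and Propositions 1 and 2. One may take $R_0=E_0'(\rho)$ for any $\rho$ permitted in Theorem 1.

In part (ii), Theorem 1 shows that the stated exponents are attainable, and Proposition 1 gives the converse for $R\ge R_*$. It remains to bound the risk from below when $cV<R<R_*$. Put $n_2=\lfloor nR/R_*\rfloor$ and $n_1=n-n_2$.

Choose $\pi$ with $\sup_x\Gamma(\pi,x)\le V+\epsilon$. Let its distinct locations be $d_1,\dots,d_J$, with masses $p_j\le1/2$, and let $j(\theta)$ index the location of $\theta$. Take disjoint intervals $A_j=[d_j,d_j+\ell)\subset[0,1)$. By (3), for small $\ell$ we can replace each $d_j$ by any $u_j\in A_j$ and still have $\sup_x\Gamma\le V+2\epsilon$.

We bound the Bayes risk for the prior that picks $\theta$ uniformly from the support of $\pi$, keeps its $\nu$, and draws $d$ uniformly from $A_{j(\theta)}$. We may assume that the procedure is not randomized. Let $L_\theta(u)$ be the likelihood of the first $n_1$ responses under the $\nu$ of $\theta$ and the location $u$. Integrating out the responses in reverse order, and then the $u_j$, gives
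$$\int\!\!\int_{A_1\times\cdots\times A_J}\prod_\theta L_\theta(u_{j(\theta)})^{\pi(\theta)}\,du\,dy\ge\ell^Je^{-n_1(V+2\epsilon)}.\tag{9}$$

The first $n_1$ design points cut each $A_j$ into at most $n+1$ intervals, on which every $L_\theta$ is constant. Choose one such interval $I_j$ for each $j$. Since $2p_j\le1$, the inner integral over their product is at most
$$\prod_\theta\{|I_{j(\theta)}|^2L_\theta(I_{j(\theta)})\}^{\pi(\theta)}\le\max_\theta|I_{j(\theta)}|^2L_\theta(I_{j(\theta)}).$$
Thus (9) implies
$$\sum_\theta\int\sum_{I\subset A_{j(\theta)}}|I|^2L_\theta(I)\,dy\ge e^{-n_1(V+2\epsilon)-o(n)}.\tag{10}$$
With $|I|$ in place of $|I|^2$, the left side is bounded by a constant. Therefore (10) remains true if we keep only the intervals with $|I|\ge e^{-n(V+3\epsilon)}$.

Given the first $n_1$ responses, $\theta$ and the event $d\in I$, the location is uniform on $I$. Put $r=(nR+\log|I|)/n_2$. As $R>cV$ and $R_*\ge E_0'(1/3)$, for small $\epsilon$ and large $n$ we have $E_0'(1)\le r\le R_*+o(1)$. On this range the slope of $E_{\rm sp}$ is at least $-1$.

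Apply Proposition 1 to the remaining $n_2$ observations, on a fine finite grid of values of $r$. The conditional error probability is at least
$$e^{-n_2E_{\rm sp}(r)-o(n)}\ge|I|\,e^{-n_2E_{\rm sp}(R_*)-o(n)}.$$
The Bayes risk is a constant multiple of the sum of these conditional probabilities, integrated against $|I|L_\theta(I)\,dy$. By (10), it is at least
$$\exp\{-n_1(V+2\epsilon)-n_2E_{\rm sp}(R_*)-o(n)\}.$$
Since $E_{\rm sp}(R_*)=V-\rho_*R_*$, letting $\epsilon\to0$ completes the proof. □

**4. Multistage procedures for the stump model.** We now turn to
$$Y_t=\alpha1(X_t\le d)+\beta1(X_t>d)+e_t,\qquad \Delta=|\beta-\alpha|>0,$$
with arbitrary unknown levels. The errors are independent and satisfy $Ee^{se_t}\le e^{s^2\sigma^2/2}$ for all real $s$, with $\sigma$ unknown. In a multistage procedure, all design points of a stage are chosen before any of its responses is seen.

Fix $\epsilon\in(0,1)$ and $\delta\le1/2$, and put
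$$\epsilon'=\epsilon/10,\qquad M=\lceil1/\delta\rceil,\qquad T=\lceil(54/\epsilon')^2\log M\rceil,\qquad N=\lfloor n/(4T)\rfloor-1 .$$
Cell $i$ is $[(i-1)/M,i/M)$. Let $s_i(x)=1$ if $x\ge i/M$, and $s_i(x)=-1$ otherwise.

*Step 1.* Take $TN$ responses at $0$ and $TN$ at $1$. Rescale all responses affinely so that these two averages become $-1$ and $1$. If the averages coincide, report any estimate.

*Step 2.* At stage $t=1,\dots,T$, we have a distribution $\pi$ on the cells with $\max_i\pi_i\le1/2$. Let $j$ be the first cell at which its cumulative mass reaches $1/2$. Put $l=\sum_{i<j}\pi_i$, $r=\sum_{i>j}\pi_i$, and
$$x_0=\frac{j-1}M,\qquad x_1=\frac jM,\qquad \lambda_0=\frac{1-2r}{2\pi_j},\qquad \lambda_1=\frac{1-2l}{2\pi_j}.$$
Then $\lambda_0+\lambda_1=1$. For $q=0,1$, take $\lfloor2N\lambda_q\rfloor+1$ responses at $x_q$, with rescaled average $y_q$. Define
$$\ell_t(i)=\min_{b,h\in\mathbb R}\Big\{\sum_q\lambda_q\big(y_q-b-hs_i(x_q)\big)^2+b^2+(h-1)^2-\frac{h^2}2\Big\},$$
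and let $\bar\ell_t(i)=\min\{\ell_t(i),27\}$.

*Step 3.* The distribution used at stage $t$ minimizes
$$\frac1{27}\sqrt{\frac{\log M}T}\ \sum_{t'<t}\sum_i\pi_i\bar\ell_{t'}(i)+\sum_i\pi_i\log\pi_i$$
subject to $\max_i\pi_i\le1/2$. This is exponential weighting with capped weights, as in Warmuth and Kuzmin (2008). The estimate is the midpoint of a cell $\hat\imath$ that minimizes $\sum_{t\le T}\bar\ell_t(i)$.

THEOREM 3. *For each $\epsilon$ there is $K$ such that, if $n\ge K\log(1/\delta)$, the procedure uses at most $n$ responses and $K\log(1/\delta)$ stages. For all $d,\alpha,\beta,\sigma$, it satisfies*
$$P(|\hat d-d|>\delta)\le\delta^{-K}\exp\Big\{-(1-\epsilon)\frac{n\Delta^2}{32\sigma^2}\Big\}.$$

THEOREM 4. *Let the errors be $N(0,\sigma^2)$, and let $p$ be the supremum over $d$ and $\alpha$ of the error probability of a procedure when $\beta=\alpha+\Delta$. The procedure may depend on $\Delta$ and $\sigma$.*

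(i) *If $[0,1)$ contains $k+1$ points more than $2\delta$ apart, then*
$$\Phi^{-1}(1-p)+\Phi^{-1}(1-p/k)\le\frac{\Delta\sqrt n}{2\sigma},$$
*where $\Phi$ is the standard normal distribution function. In particular, $p\ge\Phi\{-\Delta\sqrt n/(4\sigma)\}$ for $\delta<1/2$.*

(ii) *Fix $k$ and $P$. If $[0,1)$ contains $2k^P$ points more than $2\delta$ apart, then every $P$-stage procedure has $p\ge\exp\{-n\Delta^2/(8k\sigma^2)-o(n)\}$.*

REMARK. The optimal exponent is thus exactly $\Delta^2/(32\sigma^2)$ whenever $\delta<1/2$ and $\log(1/\delta)=o(n)$. Taking $k=5$ in (ii) shows that an exponent above $\Delta^2/(40\sigma^2)$ requires at least $\log(1/\delta)/\log5-O(1)$ stages.

4.1. *Proof of Theorem 3.* The key fact is that no responses can make the average loss negative.

LEMMA 4.1. *At each stage, $\bar\ell_t(i)\in[-1,27]$ for all $i$, and $\sum_i\pi_i\bar\ell_t(i)\ge0$.*

Step 3 follows the regularized leader, with a regularizer that is $1$-strongly convex in the $\ell_1$ norm and has range at most $\log M$. For linear losses bounded by $27$, its regret against any feasible distribution is at most $54\sqrt{T\log M}\le\epsilon'T$ [Shalev-Shwartz (2012), Theorem 2.11].

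Suppose that the true cell $i$ is not $\hat\imath$. Compare with the uniform distribution on $\{i,\hat\imath\}$. By Lemma 4.1 and the definition of $\hat\imath$,
$$\sum_t\ell_t(i)\ge\tfrac12\sum_t\{\bar\ell_t(i)+\bar\ell_t(\hat\imath)\}\ge-\epsilon'T.\tag{12}$$

The procedure forms $2T+2$ averages. Let $S$ be the sum of their squared errors, each multiplied by its sample size. In the rescaled units, write the true mean as $b+hs_i(x)$. Step 1 contributes $2TN\{b^2+(h-1)^2\}$ to $S$. Hence, by (12),
$$S\ge2N\sum_t\{\ell_t(i)+h^2/2\}\ge TN(h^2-2\epsilon').$$
If $|h|\ge1/2$, this is at least $(1-8\epsilon')TNh^2$. If $|h|<1/2$, Step 1 alone gives $S\ge2TNh^2$. In the original units $|h|$ becomes $\Delta/2$, so an error implies
$$S\ge(1-8\epsilon')TN\Delta^2/4 .$$
This also holds if the two averages in Step 1 coincide.

A $\sigma^2$-sub-Gaussian variable $G$ satisfies $E\exp\{(1-\epsilon')G^2/(2\sigma^2)\}\le(\epsilon')^{-1/2}$. Applying this conditionally to each average, and then Markov's inequality, bounds the error probability by
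$$(\epsilon')^{-(T+1)}\exp\{-(1-\epsilon')(1-8\epsilon')TN\Delta^2/(8\sigma^2)\}.$$
Finally, $4TN\ge(1-\epsilon')n$ when $n\ge8T/\epsilon'$, and $T$ is at most a constant times $\log(1/\delta)$. □

4.2. *Proof of Theorem 4.* (i) Order the points as $d_1<\dots<d_k<d_0$. For $i\ge1$, let $P_i$ have change-point $d_i$ and levels $(0,\Delta)$. Let $P_0$ have change-point $d_0$ and levels $(\Delta/2,3\Delta/2)$.

The regression functions of $P_i$ and $P_0$ differ by $\pm\Delta/2$ at *every* $x$. Whatever the design, their likelihood ratio therefore has the same laws as in testing $N(0,1)$ against $N(\Delta\sqrt n/(2\sigma),1)$.

The events $\{|\hat d-d_i|\le\delta\}$, $0\le i\le k$, are disjoint. For some $i\ge1$, the corresponding event has $P_0$-probability at most $p/k$ and $P_i$-probability at least $1-p$. The Neyman–Pearson lemma gives the claim.

(ii) Fix the levels $(0,\Delta)$ and define an auxiliary law $Q$ as follows. At each stage, divide the surviving points into $k$ consecutive groups of equal size. Keep the group whose convex hull contains the fewest design points of that stage. Generate normal responses with mean $0$ to the left of this hull, $\Delta/2$ inside it, and $\Delta$ to its right.

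Two points survive all $P$ stages. For either survivor $d$, the means under $Q$ and $P_d$ differ for at most $n/k$ observations, each time by $\Delta/2$. Thus $\log(dP_d/dQ)$ is at least $-n\Delta^2/(8k\sigma^2)$ plus a $Q$-martingale term of variance $O(n)$.

With $Q$-probability tending to one, all $2k^P$ martingale terms are at most $n^{2/3}$ in absolute value. The estimate misses at least one survivor. Changing measure and summing over the points gives
$$2k^Pp\ge(1-o(1))\exp\{-n\Delta^2/(8k\sigma^2)-n^{2/3}\}.\qquad\square$$

**5. Concluding remarks.** We have identified the optimal rate of convergence for locating a jump in a nonparametric regression function, and the exact error exponent over the ranges in Theorem 2. For the stump model we have identified the optimal exponent at subexponential precision and the order of the number of stages needed to approach it.

The picture is not complete. Theorem 2(ii) excludes the rates $R\le cV$ and concerns a given SNR. Theorems 1 and 2 assume normal errors. The constant $\rho_0$ comes from a compactness argument, and no attempt has been made to tune the procedures for small samples.

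For the stump model, Theorem 4(i) bounds the exponent at precision $e^{-nR}$ by $(D-R)^2/(4D)$, where $D=\Delta^2/(8\sigma^2)$ and $R<D$. This bound is sharp at $R=0$. We do not know whether it is sharp at all rates in the limit of small SNR.

## APPENDIX

PROOF OF PROPOSITION 1. After standardization, each response has density $W_\pm(y)=\phi(y\mp\kappa/2)$, according to the side of $d$ on which it is taken. Put
$$h=(W_+^\eta+W_-^\eta)/2,\qquad Q=e^{E_0(\rho)}h^{1+\rho},\qquad G_\pm=e^{E_0(\rho)}W_\pm^\eta h^\rho .$$
By symmetry, $G_\pm$ are densities. Differentiating $E_0$ shows that the Kullback–Leibler divergences are
$$\mathrm{KL}(G_\pm\|Q)=E_0'(\rho),\qquad \mathrm{KL}(G_\pm\|W_\pm)=E_0(\rho)-\rho E_0'(\rho).$$

Let $G_d$ be the law of the experiment with $G_\pm$ in place of $W_\pm$, and let $Q^n$ be its law with i.i.d. responses from $Q$. By symmetry again, under $G_d$ both $\log(dG_d/dQ^n)$ and $\log(dG_d/dP_d)$ are sums of i.i.d. terms whose laws do not depend on the design.

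Let $A_d=\{|\hat d-d|\le\delta\}$. The average of $Q^n(A_d)$ over $d$ is at most $2e^{-nr}$. If $E_0'(\rho)<r$, the law of large numbers and a change of measure show that the average of $G_d(A_d)$ tends to zero. For $r>C$ take $\rho=0$, in which case $G_d=P_d$.

For $r\le C$, a second change of measure bounds the average of $P_d(A_d^c)$ below by $\exp\{-n(E_0(\rho)-\rho E_0'(\rho))-o(n)\}$. Let $E_0'(\rho)$ increase to $r$. □

PROOF OF LEMMA 3.1. Suppose the given sign is positive. Let $\mathcal G$ be the set of parameters in question and $u$ its mass. For $\theta\in\mathcal G$ and $\theta'\notin\mathcal G$, let $F_i$ and $F_i'$ be their response densities at $x_i$. Put $c_i(u)=-\log\int F_i^u(F_i')^{1-u}$.

By Hölder's inequality, $\Gamma(\pi,x_i)$ is at least the average of $c_i(u)$ with weights $\pi(\theta)\pi(\theta')/\{u(1-u)\}$. It suffices to prove $c_0(u)+c_1(u)\ge2E_0(\rho)$ for each such pair.

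From $x_0$ to $x_1$, the coordinate $v$ increases by at least $\kappa-\omega_0$ under $\theta$, and by at most $\omega_0$ under $\theta'$. Both values of $\tau$ change by at most $\omega_0$.

Consider first the limiting case $\omega_0=0$, in units where the $F_i$ have variance one. The squared difference between the means of $F_i$ and $F_i'$, averaged over $i$, is at least $\kappa^2/4$. If $\varsigma$ is the variance of the $F_i'$, then
$$\tfrac12\sum_i\mathrm{KL}(F_i\|F_i')\ge\tfrac12\Big\{\log\varsigma+\frac{1+\kappa^2/4}{\varsigma}-1\Big\}\ge\tfrac12\log(1+\kappa^2/4),$$
$$\tfrac12\sum_i\mathrm{KL}(F_i'\|F_i)\ge\kappa^2/8 .$$
By (2) and compactness, for small $\omega_0$ both averages exceed a constant $C_1>C$.

As $\rho\to0$, $c_i(\eta)/\rho\to\mathrm{KL}(F_i\|F_i')$ and $c_i(1-\eta)/\rho\to\mathrm{KL}(F_i'\|F_i)$, uniformly on $\mathcal Z^2$. Since $E_0(\rho)\le\rho C$, the required inequality holds at $u=\eta$ and $u=1-\eta$ for small $\rho$. It holds in between because $c_i$ is concave. □

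PROOF OF PROPOSITION 2. Divide $[0,1)$ into $N\ge2$ equal cells, with $\omega(1/N)\le\omega_0$. Given $\pi$ as in the definition of $V$, some cell and sign have mass at least $1/(2N)$. No location has mass above $1/2$, so an initial segment of that cell has, for that sign, mass in $[1/(2N),3/4]$. Apply Lemma 3.1 with a fixed $\rho\in(0,\rho_0]$ satisfying $1-\eta\le1/(2N)$. This gives $V\ge E_0(\rho)>0$.

For the upper bound, let $N=\lfloor H/\kappa\rfloor$, $d_j=(j-1/2)/N$ and $\tau=1$. Let the $j$th regression function be $\pm(\kappa/2)(1-2N|x-d_j|)_+$, with the plus sign for $x>d_j$. These $N$ models belong to $\mathcal P$, and at any $x$ at most one has a nonzero mean. For the uniform $\pi$, (3) gives $\Gamma(\pi,x)\le\kappa^2/(8N)$. □

PROOF OF LEMMA 3.2. Relabel so that $v_1>v_0$, and take $\rho\le1$. Write $\xi=(v_0,v_1,\tau,t)$, $Z(\xi)=\int h^{1+\rho}$ and $q_{\rho,\xi}=h^{1+\rho}/Z(\xi)$. Primes refer to $h'$.

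The map $(x,y)\mapsto\{(x^\eta+y^\eta)/2\}^{1+\rho}$ is concave and homogeneous. Adding independent noise to the response can therefore only increase $Z$. Hence $Z(\xi)\le e^{-E_0(\rho)}$ when $t=1/2$.

As a function of $t$, $Z$ is symmetric about $1/2$. Its second derivative is
$$\rho(1+\rho)\int h^{\rho-1}\big(\phi_{(v_1,\tau)}^\eta-\phi_{(v_0,\tau)}^\eta\big)^2=O(\rho),$$
uniformly in $\xi$. Since $e^{-E_0(\rho)}\ge1/2$, there is a constant $c_1$ such that
$$Z(\xi')\le\exp\{-E_0(\rho)+c_1\rho(t'-\tfrac12)^2\}.\tag{13}$$

Next we show that, for some $c_2>0$ and all small $\rho$,
$$\|q_{\rho,\xi}-q_{\rho,\xi'}\|_1\ge c_2|t'-\tfrac12|\qquad\text{whenever }t=\tfrac12.\tag{14}$$
If not, there are sequences with $\rho\to0$ and $\xi\ne\xi'$ along which the left side is $o(\|\xi-\xi'\|)$. Pass to a convergent subsequence. At $\rho=0$, $q_{0,\xi}$ is a normal mixture, and such mixtures are identifiable. So $\xi$ and $\xi'$ have the same limit.

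Divide by $\|\xi-\xi'\|$, pass to a further subsequence, and apply Fatou's lemma. Some nonzero directional derivative of $\xi\mapsto q_{0,\xi}$ must then vanish identically in $y$. This derivative has the form $A_0(y)\phi_{(v_0,\tau)}+A_1(y)\phi_{(v_1,\tau)}$ with quadratic polynomials $A_i$. As $v_0\ne v_1$, both polynomials are zero.

Their quadratic coefficients show that the $\tau$-component of the direction is zero. Their linear coefficients then show the same for $v_0$ and $v_1$, and their constant terms for $t$. This contradiction proves (14).

Write $q=q_{\rho,\xi}$ and $q'=q_{\rho,\xi'}$. Hölder's inequality and Le Cam's inequality give
$$\int q^\eta(q')^{1-\eta}\le\Big(\int\sqrt{qq'}\Big)^{2(1-\eta)}\le\exp\{-(1-\eta)\|q-q'\|_1^2/4\}.$$
Now $\int h(h')^\rho=Z(\xi)^\eta Z(\xi')^{1-\eta}\int q^\eta(q')^{1-\eta}$. By (13) and (14), its logarithm is at most
$$-E_0(\rho)+(1-\eta)(t'-\tfrac12)^2(c_1\rho-c_2^2/4).$$
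This is at most $-E_0(\rho)$ for small $\rho$. □

PROOF OF LEMMA 4.1. Write $s_{iq}=s_i(x_q)$, $\bar s_q=\sum_i\pi_is_{iq}$ and $\chi_i=\sum_q\lambda_qs_{iq}$. Then $\bar s_0=2l-1$ and $\bar s_1=1-2r$, so
$$\sum_q\lambda_q\bar s_q=\sum_i\pi_i\chi_i=0 .$$
Put $\varepsilon_i=\sum_q\lambda_q\bar s_qs_{iq}$. For $i\ne j$ we have $\chi_i=\pm1$ and $\varepsilon_i=0$. For $i=j$ we have $\varepsilon_j=4\pi_j\lambda_0\lambda_1=\pi_j(1-\chi_j^2)$. Since $\pi_j\le1/2$, all the numbers $w_i=\chi_i^2/2+\varepsilon_i$ lie in $[0,1/2]$.

Let $\zeta_{iq}=s_{iq}-\chi_i/2-\bar s_q$. Direct calculation gives
$$\sum_i\pi_i\zeta_{iq}=0,\qquad\sum_q\lambda_q\zeta_{iq}=\chi_i/2,\qquad\sum_q\lambda_q\zeta_{iq}s_{iq}=1-w_i,$$
$$\sum_{i,q}\pi_i\lambda_q\zeta_{iq}^2=\sum_i\pi_i(1-3\chi_i^2/4-\varepsilon_i).$$
Apply $(y-\mu)^2\ge2\zeta(\mu-y)-\zeta^2$ with $\mu=b+hs_{iq}$ and $\zeta=\zeta_{iq}$. For all $b$ and $h$,
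$$b\chi_i+b^2\ge-\chi_i^2/4,\qquad 2h(1-w_i)+(h-1)^2-h^2/2\ge1-2w_i^2 .$$
On averaging over $i$, the terms in $y_q$ cancel, and we obtain
$$\sum_i\pi_i\ell_t(i)\ge\sum_i\pi_iw_i(1-2w_i)\ge0 .$$

It remains to treat the truncation. Since $(h-1)^2-h^2/2\ge-1$, we have $\ell_t(i)\ge-1$. Let $A=\sum_q\lambda_qy_q^2$. Taking $b=h=0$ gives $\ell_t(i)\le A+1$. The inequality $(y-\mu)^2\ge y^2/11-\mu^2/10$, with $\mu^2\le2b^2+2h^2$, gives $\ell_t(i)\ge A/11-7/3$. If $A\le26$, no loss is truncated. If $A>26$, all losses are nonnegative. □
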